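\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathbb V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[An Euler--Poincar\'e formula for $p$-torsion sheaves]{An Euler--Poincar\'e formula for $p$-torsion sheaves in characteristic $p$}
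\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme over an algebraically closed field of characteristic $p$, and let $\cF$ be a constructible complex on $X$ with coefficients in a finite field of the same characteristic. We attach to $\cF$ a class in $G_0(X)$ and prove that its Hilbert polynomial computes the Euler characteristics of general Kummer twists of $\cF$ of large order. We also determine the values taken by the special twists. This extends the bound of Pink and Miller from curves to all dimensions, and shows that it is attained after twisting.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $k$ of characteristic $p>0$, and let $\Lambda=\F_r\subset k$ be a finite field. We ask how far the Euler characteristic of a constructible sheaf of $\Lambda$-vector spaces on $X$ is governed by its ramification.

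For coefficients of characteristic $\ell\ne p$ the answer is the Grothendieck--Ogg--Shafarevich formula on curves, and Saito's index formula \cite{Saito} on smooth projective varieties. For $p$-torsion coefficients no such formula can hold for every sheaf: the constant sheaf on an elliptic curve has Euler characteristic $0$ or $1$, depending on the Hasse invariant. There is an exact formula for \'etale $p$-covers, due to Crew \cite{Crew}. On curves, Pink \cite{Pink} obtained a formula under ordinariness hypotheses and proposed to look for an inequality in general. Miller \cite{Miller} proved one for arbitrary ramification. It says that a sheaf of generic rank $\rho$ without punctual sections, on a smooth curve of genus $\gamma$, satisfies
\begin{equation}\label{miller}
\chi(X,\cF)\ \ge\ \rho(1-\gamma)-\sum_x\mathfrak C_x(\cF),
\end{equation}
where the $\mathfrak C_x(\cF)\ge 0$ are local terms. This leaves two problems. One is to find what replaces the right hand side in higher dimension. The other is to decide whether it is the true generic value for arbitrary wild ramification, and which other values occur.

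We treat both by letting $\cF$ move in the family of its Kummer twists. Let $L$ be a line bundle, $q=r^e$, and $g\in H^0(X,L^{q-1})$. The equation $s^{q-1}=1/g$ defines an $\F_q$-local system of rank one on $\{g\neq0\}$. We write $\cK_g$ for its extension by zero and put $\cF_g=\cF\otimes_\Lambda\cK_g$.

\begin{theorem}[Theorems \ref{formula} and \ref{range}]\label{main}
There is a homomorphism
$$c:K_0(X,\Lambda)\longrightarrow G_0(X)$$
from the Grothendieck group of constructible sheaves to that of coherent sheaves with the following properties. Let $\cF$ be a constructible complex and let $L$ be a sufficiently high power of an ample line bundle. Let $e$ be sufficiently large and divisible, depending on $\cF$ and $L$.
\begin{enumerate}
\item For all $g$ in a dense open subset of $H^0(X,L^{q-1})$,
$$\chi(X,\cF_g)=\chi(X,c(\cF)\otimes L).$$
\item If $\cF$ is perverse, then $0\le\chi(X,\cF_g)\le\chi(X,c(\cF)\otimes L)$ for every $g$.
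\item If $\cF$ is perverse and absolutely simple, with support of positive dimension, then every integer in this interval is attained. It is attained by a section $g$ transversal to any prescribed finite collection of smooth subvarieties.
\end{enumerate}
\end{theorem}

There is no hypothesis on the singularities of $X$ or on the ramification of $\cF$. The equality is a statement about twists. For untwisted sheaves we obtain only inequalities, as the example of elliptic curves forces.

The class $c(\cF)$ comes from coherent duality. The sheaf $\cF$ is the fixed part of a Frobenius operator on a coherent sheaf. The Grothendieck dual of this sheaf carries a Cartier operator, and $c(\cF)$ is the alternating sum of its simple non-nilpotent constituents $M$. Twisting by $\cK_g$ gives a semilinear operator on $H^0(X,M\otimes L)$ which depends additively on $g$. The main point is that, for absolutely simple $M$ and large $q$, every semilinear operator arises in this way (Theorem \ref{density}).

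For the constant sheaf on a curve, the Betti numbers of the twists are the generalized Hasse--Witt invariants. Their maximality was studied by Raynaud \cite{Ray82}, Bouw \cite{Bouw}, Tamagawa \cite{Tam} and Yang \cite{Yang}. These are the closest precedents for (1) that we know. Ramified twists are needed, since Raynaud \cite{Ray00} found lisse sheaves on curves for which no unramified twist of rank one reaches the bound.

We record some consequences.

\begin{corollary}[Corollaries \ref{affine}, \ref{stable}, \ref{curves} and Theorem \ref{fixed}]\leavevmode
\begin{enumerate}
\item (Affine varieties) If $\cF$ is perverse, $L$ is as in Theorem \ref{main}, and $U$ is the nonvanishing locus of a section of $L$, then
$$0\le\chi_c(U,\cF)\le\chi(X,c(\cF)\otimes L).$$
\item (Stable sections) If $X$ is smooth and connected of dimension $d$ and $L$ is any ample line bundle, then Schwede's space $S^0(X,\omega_X\otimes L)$ has dimension $\max_{q,g}\dim H^d(X,\cK_g)$.
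\item (Curves) Every absolutely irreducible local system on a smooth curve has a family of twists, all with the same local monodromy, whose Euler characteristics fill the interval between Miller's bound and $0$.
\item (Twists of fixed order) For a lisse sheaf on a smooth variety, a single $q$ works for all high powers of a very ample line bundle.
\end{enumerate}
\end{corollary}

The article is organized as follows. Part 1 recalls Frobenius and Cartier modules and defines $c(\cF)$. Part 2 proves the density theorem and deduces Theorem \ref{main}. Part 3 contains the applications. The appendix collects the semilinear algebra that we use, including the stable rank $\srk$.

Throughout, $F$ denotes the absolute $r$-th power Frobenius, and $q=r^e$. A constructible complex is an object of the bounded derived category of constructible $\Lambda$-sheaves. Dimensions of the cohomology groups of $\cF_g$ are taken over $\F_q$.

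\part{The modules}

\section{Frobenius modules and Kummer sheaves}

A \emph{Frobenius module} is a coherent sheaf $N$ with an $\cO_X$-linear map $\tau:N\to F_*N$. It is \emph{nilpotent} if some power of $\tau$ vanishes. We write $\Sol(N)$ for the kernel of $1-\tau$ on the associated \'etale sheaf.

\begin{theorem}[B\"ockle--Pink {\cite[Chapter 10]{BP}}]\label{RH}
The map $1-\tau$ is surjective in the \'etale topology. The functor $\Sol$ is exact and commutes with pullback. It induces an equivalence between the category of Frobenius modules modulo nilpotent ones and the category of constructible $\Lambda$-sheaves.
\end{theorem}

The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Miy}. Hence every constructible complex has the form $\cF=\Sol(N)$ for a bounded complex $N$ of Frobenius modules. The complex $N$ is unique up to maps whose cones have nilpotent cohomology.

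Let $g\in H^0(X,L^{q-1})$. The sheaf $\cK_g$ is the sheaf of \'etale local sections $s$ of $L^{-1}$ with $gs^q=s$. On $N\otimes L^{-1}$ consider the $q$-linear operator
$$\tau_g(n\otimes s)=\tau^e(n)\otimes gs^q.$$

\begin{lemma}\label{betti}
We have $\dim H^i(X,\cF_g)=\srk\big(H^i(X,N\otimes L^{-1}),\tau_g\big)$ for all $i$.
\end{lemma}

\begin{proof}
We claim that $\Sol(N)\otimes_\Lambda\cK_g\to\Sol(N\otimes L^{-1},\tau_g)$ is termwise an isomorphism. By Theorem \ref{RH}, for $r$ and for $q$, this can be checked on the fibre at a closed point $x$. If $g(x)=0$, both sides vanish. Otherwise we rescale the generator of $L$ to make $g(x)=1$ and apply Lemma \ref{semi}(2).

Thus $\cF_g$ is the fibre of $1-\tau_g$ on $N\otimes L^{-1}$. The assertion follows from the long exact sequence and Lemma \ref{semi}(2).
\end{proof}

\section{Cartier modules and the class $c(\cF)$}

\subsection{Constituents}

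A \emph{Cartier module} is a coherent sheaf $M$ with an $\cO_X$-linear map $\kappa:F_*M\to M$. Thus $\kappa(a^rm)=a\kappa(m)$, and $\kappa$ takes $\cO_X$-submodules to $\cO_X$-submodules. We call $M$ \emph{nilpotent} if a power of $\kappa$ vanishes. We call it \emph{simple} if $\kappa\neq0$ and its only Cartier submodules are $0$ and $M$; in that case $\kappa(M)=M$. It is \emph{absolutely simple} if $(M,\kappa^b)$ is simple for every $b\geq1$.

\begin{theorem}[Blickle--B\"ockle \cite{BB}]
For every Cartier module $M$ the images $\kappa^b(M)$ stabilize. Every object of the category of Cartier modules modulo nilpotent ones has finite length.
\end{theorem}

Suppose $M$ becomes simple in the quotient category. Take the stable image of $\kappa$ and divide it by its largest nilpotent submodule. The result has no nonzero nilpotent submodule or quotient, so it is simple. Morphisms between simple modules are unchanged on passing to the quotient category.

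It follows that every Cartier module has a finite filtration with nilpotent or simple graded pieces, and that the simple pieces are unique up to order and isomorphism. We call them the \emph{constituents}, and count them with multiplicity. They are additive in short exact sequences.

\begin{lemma}\label{simple}
Let $M$ be simple.
\begin{enumerate}
\item $M$ is a torsion-free sheaf on an integral closed subscheme $Z$.
\item If $\fc$ is an ideal sheaf with $\fc M\neq0$, then the submodules $\kappa^b(\fc M)$ increase with $b$ and equal $M$ for $b\gg0$.
\item For every $a\geq 1$, the module $(M,\kappa^a)$ is a direct sum of simple modules. For some $a$ the summands are absolutely simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the closure of an associated point. The sections killed by the ideal of $Z$ form a nonzero Cartier submodule, hence all of $M$. Since this holds for each associated point, there is only one.

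(2) We have $\fc M=\fc\,\kappa(M)=\kappa(\fc^{[r]}M)\subset\kappa(\fc M)$. So the sequence increases, and its stable value is a nonzero Cartier submodule.

(3) If a submodule $M'$ is killed by a power of $\kappa$, then $\sum_i\kappa^i(M')$ is a nilpotent Cartier submodule, so $M'=0$. Therefore $(M,\kappa^a)$ has a simple submodule $M_1$.

We claim that $\kappa(M_1)$ is again simple for $\kappa^a$. Let $M_2\subset\kappa(M_1)$ be nonzero and $\kappa^a$-stable. Then $\kappa^{a-1}(M_2)$ is a nonzero $\kappa^a$-stable submodule of $M_1$, so it equals $M_1$. Hence $\kappa(M_1)=\kappa^a(M_2)\subset M_2$, as claimed.

Thus $M=\sum_{i<a}\kappa^i(M_1)$ is semisimple for $\kappa^a$. By (1), the number of summands is at most the rank of $M$ on $Z$. Choose $a$ for which this number is maximal.
\end{proof}

\subsection{Generic fibres}

Let $K$ be a finitely generated extension of $k$, with separable closure $K^s$ and Galois group $G_K$. Let $\Omega$ be the line of top differential forms of $K^s/k$, with its $r^{-1}$-linear Cartier operator $C$. A Cartier operator on a $K$-vector space $E$ extends to $K^s\otimes E$ by $\kappa(a^r\otimes m)=a\otimes\kappa(m)$. We say that $E$ is \emph{\'etale with representation $\V$} if
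$$(K^s\otimes_KE,\ \kappa)\simeq(\Omega\otimes_\Lambda\V,\ C\otimes1)$$
equivariantly, where $\V$ is a finite-dimensional continuous representation of $G_K$ over $\Lambda$.

A basis of $\V$ gives each $w\in\Omega\otimes\V$ coordinates $w_i\in\Omega$. For $\ell_i,a\in K^s$ we have $\sum\ell_iC^b(aw_i)=C^b\big(a\sum\ell_i^{r^b}w_i\big)$. Consequently
\begin{equation}\label{criterion}
(\ell_i)\text{ annihilates }\kappa^b(K^sw)\quad\Longleftrightarrow\quad\sum_i\ell_i^{r^b}w_i=0.
\end{equation}
In particular, the annihilator of a $\kappa^b$-stable subspace is preserved by raising coordinates to the power $r^b$. Its reduced echelon basis is then defined over $\F_{r^b}$. So the $\kappa^b$-stable subspaces of $E$ correspond to the subrepresentations of $\F_{r^b}\otimes\V$.

A finite family $M_1,\dots,M_s$ of absolutely simple Cartier modules will be called \emph{separated} if its members remain pairwise non-isomorphic for every power of $\kappa$.

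\begin{lemma}\label{generic}
Let $Z\subset X$ be an integral closed subscheme with generic point $\eta$ and function field $K$.
\begin{enumerate}
\item If $M$ is simple with support $Z$, then $M_\eta$ is \'etale.
\item If $M_1,\dots,M_s$ is a separated family with support $Z$, then the associated representations $k\otimes\V_j$ are irreducible and pairwise non-isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of the adjoint map $M_\eta\to\Hom_K(F_*K,M_\eta)$ meets $M$ in a submodule killed by $\kappa$. So this map is injective, and it is bijective by dimension. Write $M_\eta=\Omega_K\otimes E$, with $\Omega_K$ the top forms of $K$. The Cartier operator identifies the target with $\Omega_K\otimes F^*E$. We obtain an isomorphism $E\simeq F^*E$, and such a structure comes from a representation of $G_K$ \cite[4.1.1]{Katz}.

(2) The representations have finite image. So a reducibility, or an isomorphism, over $k$ already occurs over some $\F_{r^b}$. A proper nonzero subrepresentation gives a proper nonzero $\kappa^b$-stable subspace of $M_{j,\eta}$, whose intersection with $M_j$ contradicts absolute simplicity. An isomorphism identifies $M_{i,\eta}$ with $M_{j,\eta}$ compatibly with $\kappa^b$. Inside this space $M_i\cap M_j$ is a nonzero submodule of both, so $M_i=M_j$.
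\end{proof}

\subsection{Definition of $c(\cF)$}

Let $K_X$ be the residual complex of $X$ over $k$. It carries a chain map $C:F_*K_X\to K_X$, obtained by iterating the Cartier operator of \cite[\S1.2]{Ren}. The Grothendieck trace satisfies $\Tr(Ca)=\Tr(a)^{1/r}$, and on a smooth scheme $C$ induces the classical Cartier operator on top forms \cite[\S\S1.3--1.4]{Ren}.

For $\cF=\Sol(N)$ put $D(N)=\mathcal Hom^\bullet(N,K_X)$, with the operator $\kappa(u)=C\circ u\circ\tau$. Its cohomology sheaves $M^b$ are Cartier modules. They form a cohomological functor of $N$, and are nilpotent when $N$ has nilpotent cohomology. Hence their constituents depend only on $\cF$, and the following class is additive in distinguished triangles.

\begin{definition}
We set
$$c(\cF)=\sum_b(-1)^b\sum_{M\text{ constituent of }M^b}[M]\ \in G_0(X).$$
We call $\cF$ \emph{perverse} if $M^b$ is nilpotent for $b\ne0$. It is moreover \emph{absolutely simple} if $M^0$ has exactly one constituent and this constituent is absolutely simple. By the support of $\cF$ we then mean the support of this constituent.
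\end{definition}

The terminology is justified by the duality between Cartier modules and Gabber's perverse sheaves, see \cite{Bau}. We will not use that duality.

\begin{example}\label{lisse}
Let $X$ be smooth of pure dimension $d$ and let $\cF$ be lisse of rank $\rho$. We may take for $N$ the vector bundle $\cF\otimes_\Lambda\cO_X$, so that $D(N)\simeq N^\vee\otimes\omega_X[d]$ and $\cF[d]$ is perverse.

If $X$ is connected and $\cF$ is irreducible, then $M=N^\vee\otimes\omega_X$ is simple. Indeed, a nonzero Cartier submodule has full rank, by the correspondence with subrepresentations. It therefore contains $\fc M$ for some $\fc\ne0$. \'Etale locally $M$ is a sum of copies of $\omega_X$. Finally $C^b(\fc\,\omega_X)=\omega_X$ at a closed point $x$ as soon as $\fc\not\subset\fm_x^{[r^b]}$.

By additivity, $c(\cF)=(-1)^d[N^\vee\otimes\omega_X]$ for every lisse $\cF$. Since a finite \'etale cover trivializes $N$, Serre duality and Riemann--Roch give
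$$\chi(X,c(\cF)\otimes L)=\chi(X,N\otimes L^{-1})=\rho\,\chi(X,L^{-1}).$$
\end{example}

\subsection{Twisted operators}

From now on $L$ is ample. For a Cartier module $M$, the projection formula gives maps $\kappa^b:M\otimes L^{r^b}\to M\otimes L$. Following Schwede \cite{Sch}, put
$$S^0(M\otimes L)=\bigcap_b\kappa^b\,H^0(X,M\otimes L^{r^b})\ \subset H^0(X,M\otimes L).$$
The terms of this intersection decrease, so they stabilize. For $g\in H^0(X,L^{q-1})$ let $\kappa_g$ be the operator $m\mapsto\kappa^e(gm)$ on $M\otimes L$, and put
$$t(M,g)=\srk\big(H^0(X,M\otimes L),\kappa_g\big).$$

\begin{proposition}\label{dual}
For every $e\ge1$, every $g$ and every $b$,
$$\dim H^{-b}(X,\cF_g)=\sum_{M\text{ constituent of }M^b}t(M,g).$$
Moreover $0\le t(M,g)\le\dim S^0(M\otimes L)$.
\end{proposition}

\begin{proof}
The $n$-th iterate of $\kappa_g$ factors through $M\otimes L^{q^n}$. This proves the inequality. By Serre vanishing it also shows that $\kappa_g$ is nilpotent on $H^a(X,M\otimes L)$ for $a>0$. So $t(-,g)$ is additive in short exact sequences, by Lemma \ref{semi}(1). It vanishes on nilpotent modules.

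Grothendieck duality pairs $H^b(X,D(N)\otimes L)$ perfectly with $H^{-b}(X,N\otimes L^{-1})$. The compatibility of $C$ with the trace gives $\langle\kappa_gu,n\rangle^q=\langle u,\tau_gn\rangle$. By Lemmas \ref{betti} and \ref{semi}(3), the left hand side of the formula is the stable rank of $H^b(X,D(N)\otimes L)$. In the hypercohomology spectral sequence only the terms $H^0(X,M^b\otimes L)$ have a nonzero stable part. Hence this stable rank is $t(M^b,g)$.
\end{proof}

\begin{lemma}\label{serre}
Let $M$ be simple and $A$ ample. For $L=A^n$ with $n\gg0$ we have
$\dim S^0(M\otimes L)=\chi(X,M\otimes L)$.
\end{lemma}

\begin{proof}
Let $B$ be the kernel of the surjection $F_*M\to M$. Choose $n$ so that $B\otimes A^m$ and $M\otimes A^m$ have no higher cohomology for $m\ge n$. Then all the maps $H^0(X,M\otimes L^{r^{b+1}})\to H^0(X,M\otimes L^{r^b})$ are onto. So $S^0(M\otimes L)=H^0(X,M\otimes L)$.
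\end{proof}

\part{The formula}

\section{The density theorem}

Fix a separated family $M_1,\dots,M_s$ and an ample line bundle $L$. Put
$$V_j=H^0(X,M_j\otimes L),\qquad S_j=S^0(M_j\otimes L).$$

\begin{theorem}\label{density}
The following hold for all sufficiently large $e$.
\begin{enumerate}
\item The map $g\mapsto(\kappa_g|_{V_j})_j$ sends $H^0(X,L^{q-1})$ onto the space of all tuples of $q^{-1}$-linear maps $V_j\to S_j$.
\item If every $M_j$ has support of positive dimension, then the kernel of this map surjects onto $L^{q-1}\otimes\cO_X/\fm_x^2$ for every closed point $x$.
\end{enumerate}
\end{theorem}

As in the proof of Jacobson's density theorem, we consider all basis vectors at once. Choose a basis $v_{j,1},\dots,v_{j,n_j}$ of $V_j$. These sections together form a section $v$ of $P\otimes L$, where
$$P=\bigoplus_jM_j^{\oplus n_j}.$$
Let $P_0\subset P$ be the image of $v:L^{-1}\to P$. We may discard the indices with $n_j=0$.

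\begin{proposition}\label{generate}
We have $\kappa^b(P_0)=P$ for $b\gg0$.
\end{proposition}

\begin{proof}
\emph{Step 1: one support, at the generic point.} Suppose that all $M_j$ have the same support $Z$, with generic point $\eta$ and function field $K$. Trivialize $L$ at $\eta$. Then $v$ becomes a $G_K$-invariant element of $\Omega\otimes\V$, where $\V=\bigoplus\V_j^{\oplus n_j}$. Let $w_1,\dots,w_m\in\Omega$ be its coordinates.

The $k$-linear relations among the $w_i$ form a subrepresentation of $k\otimes\V^\vee$. Suppose it is nonzero. By Lemma \ref{generic}(2) and Schur's lemma, it contains $\V_j^\vee\otimes a$ for some $j$ and some nonzero $a\in k^{n_j}$. This means that $\sum_ia_iv_{j,i}$ vanishes at $\eta$. That is impossible, since $M_j$ is torsion-free and the $v_{j,i}$ form a basis. So the $w_i$ are linearly independent over $k$.

Let $R_b\subset(K^s)^{\oplus m}$ be the $K^s$-span of the relations among the $w_i$ whose coefficients are $r^b$-th powers. The spaces $R_b$ decrease with $b$. The reduced echelon basis of their stable value consists of relations whose coefficients are $r^b$-th powers for every $b$. Such elements of $K^s$ lie in $k$, because finite separable extensions of $K$ are finitely generated over $k$. Therefore $R_b=0$ for $b\gg0$. By \eqref{criterion}, $\kappa^b(P_0)_\eta=P_\eta$.

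\emph{Step 2: one support, everywhere.} Let $Q\subset P_0$ be any coherent subsheaf with $Q_\eta=(P_0)_\eta$. For large $b$, Step 1 shows that the annihilator $\fc$ of $P/\kappa^b(Q)$ is the unit ideal at $\eta$. Lemma \ref{simple}(2) then gives
$$\kappa^{b+b'}(Q)\supset\kappa^{b'}(\fc P)=P\qquad(b'\gg0).$$

\emph{Step 3: several supports.} We use induction on the number of distinct supports. Choose a support $Z$ which is maximal for inclusion. Write $P=P'\oplus P''$, where $P'$ collects the summands with support $Z$. Let $\mathfrak a$ be the ideal of the union of the other supports. It kills $P''$ and is the unit ideal at the generic point of $Z$.

Step 2, applied to $\mathfrak aP_0\subset P'$, shows that $\kappa^b(P_0)\supset P'$ for $b\gg0$. By induction $\kappa^b(P_0)$ also projects onto $P''$ for $b\gg0$.
\end{proof}

For the second part of the theorem we need a version of Lemma \ref{simple}(2) which is uniform in the point.

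\begin{lemma}\label{uniform}
Let $M$ be simple with support $Z$ of positive dimension. There is an integer $b$ such that $\kappa^b(\fm_xM)=M$ for all closed points $x\in X$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ be a separating transcendence basis of $k(Z)$, and let $B=\ker(F_*M\to M)$. The form
$$\theta=y_1^{r-2}(y_2\cdots y_m)^{r-1}\,dy_1\wedge\dots\wedge dy_m$$
satisfies $C(\theta)=0$ and $C(y_1\theta)\ne0$. By Lemma \ref{generic}(1), $\kappa(y_1B)=M$ at the generic point. This equality persists on a dense open subset $Z^\circ\subset Z$ on which $y_1$ is regular.

For $x\in Z^\circ$ and a local section $u$ of $B$ we have $\kappa((y_1-y_1(x))u)=\kappa(y_1u)$. Hence $\kappa(\fm_xM)=M$. For $x\in Z\setminus Z^\circ$, the ideal $\fm_x$ contains the ideal of $Z\setminus Z^\circ$, to which Lemma \ref{simple}(2) applies. For $x\notin Z$ we have $\fm_xM=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
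(1) By Proposition \ref{generate} there is $b\ge1$ for which the map
$$\alpha:F^b_*(L^{-1})\longrightarrow P,\qquad a\longmapsto\kappa^b(av),$$
is onto. Fix $b$, write $e=b+h$, and tensor $\alpha$ with $L^{r^h}$. For $h\gg0$, Serre vanishing shows that
$$H^0(X,L^{q-1})\longrightarrow H^0(X,P\otimes L^{r^h}),\qquad g\longmapsto\kappa^b(gv),$$
is onto. For $h\gg0$ the image of the target under $\kappa^h$ is $\bigoplus S_j^{\oplus n_j}$. The composite sends $g$ to $(\kappa_gv_{j,i})_{j,i}$. A semilinear map is freely determined by its values on a basis, so this proves (1).

(2) Choose $b_1\ge1$ with $\kappa^{b_1}(P_0)=P$. Since $\fm_x^2\supset\fm_x^{[r^{b_1}]}$, we have $\kappa^{b_1}(\fm_x^2P_0)\supset\fm_xP$. By Lemma \ref{uniform} we can therefore choose $b$ above so that $\alpha$ is onto already on $F^b_*(\fm_x^2L^{-1})$, for every $x$.

Then $R=\ker\alpha$ surjects onto $F^b_*(L^{-1}/\fm_x^2L^{-1})$, a sheaf killed by $\fm_x$. For $h\gg0$ the sheaf $R\otimes L^{r^h}$ is globally generated. Its sections lie in the kernel of the map in (1), and they surject onto $L^{q-1}\otimes\cO_X/\fm_x^2$ for every $x$.
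\end{proof}

\section{Euler characteristics of Kummer twists}

Let $\cF$ be a constructible complex. By Lemma \ref{simple}(3) there is an integer $a$ such that every constituent of every $M^b$ splits, for $\kappa^a$, into absolutely simple modules. After replacing $a$ by a multiple, two of these summands are either isomorphic for $\kappa^a$ or non-isomorphic for all its powers. Their isomorphism classes thus form a separated family $M_1,\dots,M_s$ for $\kappa^a$.

Let $m_{j,b}$ be the multiplicity of $M_j$ in $M^b$, and put $m_j=\sum_b(-1)^bm_{j,b}$. Then $c(\cF)=\sum m_j[M_j]$. Passing from $\kappa$ to $\kappa^a$ does not change $S^0$, and it does not change $\kappa_g$ when $a\mid e$. For such $e$, Proposition \ref{dual} reads
\begin{equation}\label{sum}
\dim H^{-b}(X,\cF_g)=\sum_jm_{j,b}\,t(M_j,g).
\end{equation}
Put $s_j=\dim S^0(M_j\otimes L)$. Below we apply Theorem \ref{density} with $r^a$ in place of $r$.

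\begin{theorem}\label{formula}
Let $L$ be ample and let $e$ be a sufficiently large multiple of $a$. For all $g$ in a dense open subset of $H^0(X,L^{q-1})$ and all $b$,
$$\dim H^{-b}(X,\cF_g)=\sum_jm_{j,b}\,s_j.$$
If $L$ is a sufficiently high power of an ample line bundle, then for these $g$
$$\chi(X,\cF_g)=\chi(X,c(\cF)\otimes L).$$
\end{theorem}

\begin{proof}
For large $e$ the operator $\kappa_g$ maps $V_j$ into $S_j$. The $q$-th powers of its matrix entries are linear functions of $g$. So the set of $g$ for which $\kappa_g$ is bijective on every $S_j$ is open. It is nonempty by Theorem \ref{density}(1). On this set $t(M_j,g)=s_j$, and we conclude by \eqref{sum} and Lemma \ref{serre}.
\end{proof}

A section $g$ is \emph{transversal} to a smooth locally closed subvariety $Y$ if the zero scheme of $g|_Y$ is empty or smooth of codimension one in $Y$.

\begin{theorem}\label{range}
Let $L$ be ample and let $e$ be a sufficiently large multiple of $a$. Then
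$$\big\{\chi(X,\cF_g): g\in H^0(X,L^{q-1})\big\}=\Big\{\sum_jm_jt_j:\ t_j\in\mathbb Z,\ 0\le t_j\le s_j\Big\}.$$
If every $M_j$ has support of positive dimension, each value is attained by a section transversal to any prescribed finite collection of smooth locally closed subvarieties.
\end{theorem}

\begin{proof}
One inclusion follows from \eqref{sum}. Conversely, given $(t_j)$, choose $q^{-1}$-linear maps $V_j\to S_j\subset V_j$ of stable rank $t_j$. By Theorem \ref{density}(1), the sections which induce these maps form a nonempty affine subspace $T\subset H^0(X,L^{q-1})$.

Suppose the supports have positive dimension, and let $Y$ be smooth and connected of dimension $m$. By Theorem \ref{density}(2), failing to be transversal at a given point of $Y$ imposes $m+1$ independent conditions on $g\in T$. So the non-transversal sections are not dense in $T$.
\end{proof}

For perverse $\cF$ all $m_j$ are nonnegative. If $\cF$ is also absolutely simple, then $s=1$ and $m_1=1$. Together with Lemma \ref{serre}, this completes the proof of Theorem \ref{main}.

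\part{Applications}

\section{Affine varieties, stable sections and curves}

\begin{corollary}[Affine varieties]\label{affine}
Let $\cF$ be perverse, let $L$ be ample, and let $U$ be the nonvanishing locus of $f\in H^0(X,L)$. Then $H^i_c(U,\cF)=0$ for $i\neq0$, and
$$\dim H^0_c(U,\cF)\le\sum_{M\text{ constituent of }M^0}\dim S^0(M\otimes L).$$
If $L$ is a sufficiently high power of an ample line bundle, the bound equals $\chi(X,c(\cF)\otimes L)$.
\end{corollary}

\begin{proof}
Take $e=1$ and $g=f^{r-1}$. Then $\cK_g$ is the extension by zero of the constant sheaf on $U$. Apply Proposition \ref{dual} and Lemma \ref{serre}.
\end{proof}

\begin{corollary}[Stable sections]\label{stable}
Let $X$ be smooth and connected of dimension $d$, and let $L$ be ample. Then
$$\dim_kS^0(\omega_X\otimes L)=\max_{q,g}\ \dim_{\F_q}H^d(X,\cK_g).$$
For every sufficiently large $q$ the maximum is attained by the general $g$.
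\end{corollary}

\begin{proof}
By Example \ref{lisse} and Lemma \ref{simple}(3), the rank one module $\omega_X$ is absolutely simple. Apply Proposition \ref{dual} and Theorem \ref{formula} to the constant sheaf, with $a=1$.
\end{proof}

Now let $X$ be a smooth connected curve of genus $\gamma$. Let $\cL$ be an absolutely irreducible local system of rank $\rho$ on a dense open subset $j:U\hookrightarrow X$, and put $\cF=j_*\cL$.

Choose $N$ with $\Sol(N)=\cF$. Replace it by the image of $F^{n*}N\to N$ for large $n$, and then divide by the torsion subsheaf, which is nilpotent because $\cF$ has no punctual sections. Then $N$ is a vector bundle of rank $\rho$, and the generic fibre of $N^\vee\otimes\omega_X$ is \'etale with irreducible representation.

The nonzero Cartier submodules of $N^\vee\otimes\omega_X$ therefore have full rank. By duality they correspond to the coherent $\tau$-stable lattices in the generic fibre which contain $N$. None of them is nilpotent, so one of them is simple. It is contained in all the others, and it is absolutely simple by Lemma \ref{simple}(3).

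We replace $N$ by the corresponding largest lattice. This does not change $\Sol(N)$, which still contains $j_*\cL$, has the same generic fibre, and has no punctual sections. The dual of this lattice is Miller's minimal root, and the local terms in \eqref{miller} are
$$\mathfrak C_x(\cF)=\frac1{r-1}\operatorname{length}\operatorname{coker}(F^*N\to N)_x.$$
In particular $\deg N=-\sum_x\mathfrak C_x(\cF)$.

\begin{corollary}[Curves]\label{curves}
Let $L$ be a sufficiently high power of an ample line bundle, and let $q$ be sufficiently large. Let $g$ run through the sections of $L^{q-1}$ whose zeros are simple and lie in $U$. Then $\chi(X,\cF_g)$ takes exactly the integer values in the interval
$$\Big[\ \rho(1-\gamma-\deg L)-\sum_x\mathfrak C_x(\cF),\ \ 0\ \Big].$$
The left endpoint is the generic value, and it is Miller's bound \eqref{miller} for $\cF_g$.
\end{corollary}

\begin{proof}
The complex $\cF[1]$ is perverse and absolutely simple, and the left endpoint is $\chi(X,N\otimes L^{-1})$. Apply Theorems \ref{formula} and \ref{range}, with transversality to $X$ and to the points of $X\setminus U$.

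It remains to compute the local terms of $\cF_g$. Away from the zeros of $g$ they are those of $\cF$. At a zero of $g$, the operator $\tau_g$ turns a pole of order $m\ge1$ into one of order $qm-1$, which exceeds $m$ when $q>2$. So $N\otimes L^{-1}$ is the largest stable lattice there, and the local term is $\rho/(q-1)$. There are $(q-1)\deg L$ zeros.
\end{proof}

The sheaves in Corollary \ref{curves} all have the same rank, the same number of singular points and the same local monodromy representations. For them, no bound in terms of these data can improve on either end of the interval.

\section{Twists of fixed order}

So far $q$ has depended on $L$. For lisse sheaves this dependence can be removed.

\begin{theorem}\label{fixed}
Let $X$ be smooth and connected of dimension $d$, let $A$ be very ample, and let $\cF$ be lisse of rank $\rho$. There are $n_0$ and $q$ such that, for every $n\ge n_0$ and general $g\in H^0(X,A^{n(q-1)})$,
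$$\chi(X,\cF_g)=\rho\,\chi(X,A^{-n}).$$
\end{theorem}

\begin{proof}
Let $N$ be as in Example \ref{lisse}. For $0\le i\le d$ fix a smooth complete intersection $Y_i$ of $i$ members of $|A|$. Choose $n_0$ so that, for $n\geq n_0$, the bundle $N\otimes A^{-n}$ has cohomology only in top degree on each $Y_i$, and the second formula of Theorem \ref{formula} applies to each $\cF|_{Y_i}$. Put $L=A^{n_0}$. Choose $q$ so that this formula holds on every $Y_i$ and all the restriction maps $H^0(X,L^{q-1})\to H^0(Y_i,L^{q-1})$ are onto.

Let $T_i\subset H^0(X,L^{q-1})\times H^0(X,A)^i$ be the set of tuples $(g_0,h_1,\dots,h_i)$ with the following properties:
\begin{itemize}
\item $Y=V(h_1,\dots,h_i)$ is smooth of codimension $i$;
\item $N\otimes L^{-1}$ has cohomology only in top degree on $Y$;
\item $\tau_{g_0}$ is bijective on that cohomology group.
\end{itemize}
The first two conditions are open. Where they hold, the top cohomology groups form a vector bundle with a $q$-linear operator, so the third condition is open too. By Lemma \ref{betti} and Example \ref{lisse}, $T_i$ contains a tuple which defines $Y_i$. Hence $T_i$ is dense.

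Let $n=n_0+m$. For general $(g_0,h_1,\dots,h_m)$, no $d+1$ of the $h_i$ have a common zero, and $(g_0,(h_i)_{i\in I})\in T_{|I|}$ whenever $|I|\le d$. Put
$$g=g_0\,(h_1\cdots h_m)^{q-1},\qquad Y_I=\bigcap_{i\in I}V(h_i).$$
Multiplication by $h_1\cdots h_m$ identifies $\cK_g$ with the extension by zero of $\cK_{g_0}$ from the complement of $\bigcup V(h_i)$. By inclusion--exclusion,
$$\chi(X,\cF_g)=\sum_I(-1)^{|I|}\chi(Y_I,\cF_{g_0})=\sum_I(-1)^{|I|}\chi(Y_I,N\otimes L^{-1})=\chi(X,N\otimes A^{-n}).$$
The last equality uses $[A^{-m}]=\prod_i(1-[\cO_{V(h_i)}])$ in $K_0(X)$.

Since $N\otimes A^{-n}$ has cohomology only in degree $d$, Lemma \ref{betti} shows that $\tau_g$ is bijective on $H^d(X,N\otimes A^{-n})$. This is an open condition on $g$, so it holds for the general section. Example \ref{lisse} gives the stated value.
\end{proof}

We do not know whether $q$ can be chosen independently of $n$ for arbitrary constructible sheaves.

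\appendix
\section{Semilinear algebra}

Let $V$ be a finite-dimensional $k$-vector space with a $q$-linear or $q^{-1}$-linear operator $T$. There is a unique $T$-stable decomposition $V=V_{\mathrm{ss}}\oplus V_{\mathrm{nil}}$ with $T$ bijective on the first summand and nilpotent on the second. We call $V_{\mathrm{ss}}$ the \emph{stable part} and $\srk(V,T)=\dim V_{\mathrm{ss}}$ the \emph{stable rank}.

\begin{lemma}\label{semi}\leavevmode
\begin{enumerate}
\item The functor $V\mapsto V_{\mathrm{ss}}$ is exact.
\item If $T$ is $q$-linear, then $1-T$ is surjective and $\ker(1-T)\otimes_{\F_q}k=V_{\mathrm{ss}}$.
\item If $T$ on $V$ and $T'$ on $V^\vee$ satisfy $\langle T'u,v\rangle^q=\langle u,Tv\rangle$, then they have the same stable rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the decomposition is functorial. Part (2) is classical, see \cite[Expos\'e XXII, \S1]{SGA7}. For (3), the kernel of $T'^n$ is the annihilator of the image of $T^n$.
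\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[Bau]{Bau} J. Baudin, \emph{Duality between Cartier crystals and perverse $\F_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.

\bibitem[BB]{BB} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011).

\bibitem[BP]{BP} G. B\"ockle and R. Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics 9, 2009.

\bibitem[Bou]{Bouw} I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. 126 (2001).

\bibitem[Cre]{Crew} R. Crew, \emph{Etale $p$-covers in characteristic $p$}, Compositio Math. 52 (1984).

\bibitem[Kat]{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. 350, 1973.

\bibitem[Mil]{Miller} C. A. Miller, \emph{An Euler--Poincar\'e bound for equicharacteristic \'etale sheaves}, Algebra Number Theory 4 (2010).

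\bibitem[Miy]{Miy} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem[Pin]{Pink} R. Pink, \emph{Euler--Poincar\'e formula in equal characteristic under ordinariness assumptions}, Manuscripta Math. 102 (2000).

\bibitem[Ray1]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem[Ray2]{Ray00} M. Raynaud, \emph{Rev\^etements des courbes en caract\'eristique $p>0$ et ordinarit\'e}, Compositio Math. 123 (2000).

\bibitem[Ren]{Ren} F. Ren, \emph{Bloch's cycle complex and coherent dualizing complexes in positive characteristic}, arXiv preprint, 2021.

\bibitem[Sai]{Saito} T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).

\bibitem[Sch]{Sch} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. 696 (2014).

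\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, 1973.

\bibitem[Tam]{Tam} A. Tamagawa, \emph{On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$}, in: Galois groups and fundamental groups, MSRI Publications 41, 2003.

\bibitem[Yan]{Yang} Y. Yang, \emph{Maximum generalized Hasse--Witt invariants and their applications to anabelian geometry}, Selecta Math. 28 (2022).

\end{thebibliography}
\end{document}
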